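# Interference of Paths and the Critical Disorder: Rigorous Bounds for the Onset of Poisson Statistics in the Anderson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A general inequality for the Green function of a disordered system is derived. It is used to bound the disorder $W_c$ above which the levels of the Anderson model obey Poisson statistics. On the simple cubic lattice it gives $W_c\le 69$, where the best published rigorous bound is $100.6$. Retaining the interference of the two paths around a plaquette, we prove that in large dimension $d$ the band center is localized for $W\ge 8d\,[\ln(W/2e)+o(1)]$, and the whole spectrum for $W\ge 8d\,[\ln(W/2)-0.895]$. Both values lie below the Bethe-lattice threshold, and we show that the same estimates fail on the tree.

---

The position of the metal-insulator transition (MIT) in the Anderson model is known much better from numerical work than from theory. Hofstetter and Schreiber [1] located it in three dimensions (3D) at $W_c=16.5$ by finite-size scaling of the level statistics and found the exponent $\nu=1.34$. Later work confirmed $W_c$ and moved $\nu$ to $1.57$ [2]. All such determinations extrapolate from finite samples. For the infinite system, a proof of extended states at weak disorder has been announced only recently [3]. The best published upper bound on $W_c$ is due to Schenker [4], who proved Anderson's estimate [5] $W=2e\mu_d\ln(W/2)$. Here $\mu_d$ is the connective constant of self-avoiding walks, and in 3D the bound is $100.6$. For the Bethe lattice with branching number $K$, Abou-Chacra, Anderson and Thouless [6] found $W_c\simeq4K\ln(W_c/2)$, whose leading order has been established on trees [7].

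Neither formula contains any interference between different paths, and the numerical values for hypercubic lattices lie well below both [8]. Interference has been studied numerically in the forward approximation [9] and as a loop correction to the Bethe lattice [10], but to our knowledge it has not entered an explicit rigorous bound. Here we develop a variant of the fractional-moment method [11] in which it can be kept.

We consider $H=\sum_i\epsilon_i|i\rangle\langle i|+\sum_{|i-j|=1}|i\rangle\langle j|$ with independent $\epsilon_i$, uniform in $[-\lambda,\lambda]$, where $\lambda=W/2$. The sample is a finite subset of $\mathbb Z^d$ or a torus of side at least 5. For real $E$ let $G=(H-E)^{-1}$. Our aim is the estimate

$$\langle|G(x,y)|^s\rangle\le C_s\,e^{-\gamma s|x-y|},\qquad 0<s<1,\tag{1}$$

with $C_s$ and $\gamma>0$ independent of the sample. If Eq. (1) holds uniformly in an energy interval, the averaged eigenfunction correlator of that interval decays exponentially [12]. The spectrum is then pure point and dynamically localized. Together with the Wegner and Minami estimates, which hold for any bounded density, this decay supplies the hypotheses of Klopp's theorem [13]. That theorem states that the unfolded levels in the interval converge almost surely to a Poisson process, and their spacing distribution to the exponential law. The scaling variable $\alpha_1$ of Ref. [1] thus tends to its insulating value, so that Eq. (1) bounds the critical disorder studied there.

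We prove two statements. The first is that in 3D Eq. (1) holds uniformly for all $E$ if $W\ge69$. The second, our main result, involves the function

$$c(\theta)=(1-\theta)\Big[2+\ln\frac{1+\theta}{1-\theta}\Big]-\ln(1-\theta^2),\qquad 0\le\theta<1,\tag{2}$$

with $c(\theta)=2$ for $\theta\ge1$. *For every $\delta>0$ there is a $\lambda_0$ with the following property. If $0\le c_0\le2$, $\lambda\ge\lambda_0$ and*

$$\lambda\ge2d\,(2\ln\lambda-c_0+\delta),\tag{3}$$

*then Eq. (1) holds uniformly for all $E$ with $c(|E|/\lambda)\ge c_0$.* The Bethe-lattice formula corresponds to $c_0=0$, whereas $c(0)=2$ and $c(\theta)>1.79$ for all $\theta$.

The underlying inequality does not refer to a lattice. Let $T$ be a fixed real symmetric matrix on a finite set $\Gamma$. Let $v$ be diagonal, with independent entries $v_x\in[-b,b]$ whose densities are at most $\rho_x$, and put $G=(T+v)^{-1}$. All principal submatrices of $T+v$ are almost surely invertible. Assume that $|T_{xw}|\le\tau_0$ for $x\ne w$, with $b^2\ge10^3\tau_0^2$, and that $100\sum_{w\ne x}(T_{xw}/b)^4\le\eta<1$ for all $x$. Define

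$$N=2\ln\frac{b^2}{\tau_0^2},\qquad \omega(\tau)=\tau\Big[2\ln\Big(\frac{b^2}{\tau^2}+2\Big)+\frac{\pi^2}{2N}\Big],\qquad\omega(0)=0.\tag{4}$$

Then

$$\langle|G(x,y)|^s\rangle\le\frac{2\rho_xb}{1-s}\Big[\frac Nb\,S(x,y)\Big]^s,\qquad S(x,y)=\sum\ \prod_{j=1}^n\frac{\rho_{x_j}\,\omega(|T_{x_{j-1}x_j}|)}{1-\eta},\tag{5}$$

where the sum runs over all sequences of distinct sites $x=x_0,\dots,x_n=y$. We shall derive this from a first moment of $G$, made finite by the fact that a very large self-energy pushes the preceding site out of resonance. The same mechanism underlies the kernels used on trees [6] and chains [14]. In the presence of loops the effective coupling of two sites is unknown and may even vanish, so we need an estimate which is uniform in it.

That estimate concerns a single integral. Let $0<\tau\le\tau_0$ and $\sigma=100\tau^4/b^4$. Put $f(q)=\min(q,1)$ for $0<q<1/\sigma$ and $f(q)=0$ otherwise. We claim that for $a\ge b$ and all real $m,u,\kappa,\beta$,

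$$J=\int_{m-b}^{m+b}f(u+\kappa t)\;\mathbf 1\{|\beta+\tau^2u^2/t|\le a\}\,\frac{dt}{|t|}\le2\ln(R+2),\qquad R=\frac{ab}{\tau^2}.\tag{6}$$

Note that $R\ge10^3$ and $1/\sigma\le R^2/100$. Set $L=4\,\mathrm{arsinh}(\sqrt R/2)$, so that $2\ln R\le L\le2\ln(R+2)$. It suffices to show $J\le L$.

For $u\ne0$ the indicator selects, for each sign of $t$, a possibly empty interval $t_1\le|t|\le t_2$. Its logarithmic length $\ell_\pm=\ln(t_2/t_1)$ obeys $4\sinh^2(\ell_\pm/2)=(t_2-t_1)(1/t_1-1/t_2)$. Summed over both signs, the first factor is at most $2b$ and the second at most $2a/(\tau u)^2$. The Schwarz inequality therefore gives $\sinh(\ell_+/2)+\sinh(\ell_-/2)\le\sqrt R/|u|$. By convexity of $\sinh$, we have $\ell_++\ell_-\le4\,\mathrm{arsinh}(\sqrt R/2|u|)$, which settles the case $|u|\ge1$. For $0<|u|<1$ we use $\mathrm{arsinh}(kz)\le\mathrm{arsinh}\,z+\ln k$, valid for $k\ge1$, and obtain

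$$\ell_++\ell_-\le L+4\ln\frac1{|u|},\qquad \ell_\pm\le\frac L2+2\ln\frac2{|u|}.\tag{7}$$

If $1/2\le u<1$, then $f\le u$ for one sign of $t$. With Eq. (7) and $u\ln(1/u)\le1-u$,

$$J\le u(\ell_++\ell_-)+(1-u)\max\ell_\pm\le L-(1-u)\Big(\frac L2-4-2\ln4\Big)\le L,$$

because $L/2\ge\ln10^3>6.9$.

If $-1<u<1/2$, put $p=\max(u,0)$. Then

$$f(u+z)\le p+(1-p)\min(1,2z)\,\mathbf 1\{0<z<1+1/\sigma\}.$$

By Eq. (7) the first term contributes at most $pL+4p\ln(1/p)\le pL+4(1-p)\ln2$. The second, integrated over all $t$, contributes at most $(1-p)[1+\ln(2+2/\sigma)]$. Hence $J\le pL+(1-p)\ln[32e(1+1/\sigma)]\le L$, since $32e<87$. This proves Eq. (6).

In the next step we replace the indicator by a weight which reproduces itself. Let $h(m)=1$ for $|m|\le b$ and

$$h(m)=\min\Big\{1,\ \frac1N\ln\frac{|m|+b}{|m|-b}\Big\}\qquad(|m|>b).\tag{8}$$

This function is an average of the indicators $\mathbf 1\{|m|\le a\}$ over a probability distribution of $a\ge b$. The mean of $\ln(a/b)$ equals $\int_b^\infty h\,dm/m\le\pi^2/4N$. Averaging Eq. (6) over $a$ thus bounds the integral below by $\omega(\tau)/\tau$, which is at least $N$. For $|m|>b$ the integral is also at most $\int dt/|t|$, the logarithm in Eq. (8). Together these bounds give

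$$\int_{m-b}^{m+b}f(u+\kappa t)\,h(\beta+\tau^2u^2/t)\,\frac{dt}{|t|}\le\frac{\omega(\tau)}{\tau}\,h(m).\tag{9}$$

Now restrict $T+v$ to a subset $\Gamma'$ containing $x$ and $y$. Denote its inverse by $G'$, and the inverse with $x$ removed by $G''$. Write

$$G'(x,x)=\frac1{v_x+m_x},\qquad G'(x,y)=\zeta_x\,G'(x,x),\qquad F(\Gamma',x)=\langle|\zeta_x|\,h(m_x)\rangle .$$

Neither $m_x$ nor $\zeta_x$ depends on $v_x$, and $F(\Gamma',y)\le1$. For $x\ne y$ let $\chi_w=T_{xw}$ for $w\in\Gamma'\setminus x$. Then $m_x=T_{xx}-\chi^TG''\chi$ and $\zeta_x=\sum_wA_w$ with $A_w=-T_{xw}G''(w,y)$.

Let $f_w$ and $\sigma_w$ belong to $\tau=|T_{xw}|$. If $\zeta_x\ne0$, the ratios $A_w/\zeta_x$ add up to one, and those not exceeding $\sigma_w$ add up to at most $\eta$. The remaining ratios, each capped at one, therefore add up to at least $1-\eta$. This means

$$(1-\eta)\,|\zeta_x|\le\sum_{w:\,A_w\ne0}|A_w|\,f_w(\zeta_x/A_w).\tag{10}$$

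Fix $w$ and all variables except $v_w$, and let $m_w,\zeta_w$ refer to the set $\Gamma'\setminus x$. With $t=v_w+m_w$, block inversion gives $G''=G'''+\phi\phi^T/t$. Here $G'''$ is the inverse with both $x$ and $w$ removed, padded with zeros. The vector $\phi$ does not depend on $v_w$ and has $\phi_w=1$, $\phi_y=\zeta_w$. Defining $u$ by $\chi^T\phi=uT_{xw}$, we find

$$|A_w|=\frac{\tau|\zeta_w|}{|t|},\qquad \frac{\zeta_x}{A_w}=u+\kappa t,\qquad -m_x=\beta+\frac{\tau^2u^2}{t},$$

with $u,\kappa,\beta$ independent of $v_w$. All loops are hidden in these three numbers, on which the bound (9) does not depend. Multiplying Eq. (10) by $h(m_x)$ and averaging each term first over its own $v_w$ yields

$$F(\Gamma',x)\le\sum_{w}\frac{\rho_w\,\omega(|T_{xw}|)}{1-\eta}\,F(\Gamma'\setminus x,w).\tag{11}$$

By iteration, $F(\Gamma,x)\le S(x,y)$.

It remains to average $|G(x,y)|^s=|\zeta_x|^s|v_x+m_x|^{-s}$ over $v_x$. For $|m_x|\le2b$ the average of $|v_x+m_x|^{-s}$ is at most $2\rho_xb^{1-s}/(1-s)$, while $h(m_x)\ge1/N$. For $|m_x|>2b$ we have $|v_x+m_x|^{-1}\le2/|m_x|\le Nh(m_x)/b$. Since $2\rho_xb\ge1$, in both cases the average of $|G(x,y)|^s$ over $v_x$ is at most $2\rho_xb\,[N|\zeta_x|h(m_x)/b]^s/(1-s)$. Jensen's inequality completes the proof of Eq. (5).

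As a first application we take the 3D Hamiltonian as it stands, with $b=\lambda$, $\rho_x=1/2\lambda$, $\tau_0=1$ and $\eta=600/\lambda^4$. Each step of a self-avoiding walk then carries the weight

$$\frac{2\ln(\lambda^2+2)+\pi^2/(8\ln\lambda)}{2\lambda\,(1-600/\lambda^4)}.\tag{12}$$

This decreases for $\lambda\ge34.5$. At $\lambda=34.5$ the numerator is less than $14.168+0.349$ and the denominator exceeds $68.97$, so the weight is less than $0.2105$. Since $\mu_3\le4.7387$ [15], the number of $n$-step self-avoiding walks is at most a constant times $4.74^n$. The same holds on a torus, because its walks lift to $\mathbb Z^3$. As $0.2105\times4.74<0.998$, the sum $S(x,y)$ decays exponentially. Thus Eq. (1) holds at all energies for $W\ge69$.

So far the two paths around a plaquette have been counted separately. Because Eq. (5) allows arbitrary hopping, we can instead add their amplitudes before taking the modulus. Assume Eq. (3), fix an integer $Y\ge55$ with $2(2+\ln2Y)/Y\le\delta/2$, and set $b=\lambda/Y$. Then

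$$r=\frac{2d}b\le\frac{Y}{2\ln\lambda-2}.$$

From now on $o(1)$ refers to $\lambda\to\infty$ at fixed $Y$, uniformly in $d$, $E$ and the sample. In particular $r$ and $r^2\ln b$ are $o(1)$.

Call a site $z\ne x,y$ off-resonant if $|\epsilon_z-E|>b$. Put $g_z=1/(\epsilon_z-E)$ on these sites and $g_z=0$ everywhere else. We condition on the set of off-resonant sites and on their energies. For $x$ and $y$ we condition on which of the $Y$ equal parts of $[-\lambda,\lambda]$ contains the site energy. The remaining sites form $\Gamma$. Their energies are independent and uniform in intervals of length at most $2b$, whose centers we absorb in the diagonal of $T$. Eliminating the off-resonant sites by a Schur complement leaves $G(x,y)$ unchanged and gives, for $i\ne j$,

$$T_{ij}=\sum_{n\ge1}T^{(n)}_{ij},\qquad T^{(n)}_{ij}=(-1)^{n-1}\sum g_{z_1}\cdots g_{z_{n-1}}.\tag{13}$$

The last sum runs over the $n$-step walks $i,z_1,\dots,z_{n-1},j$. Their number $P_n(i,j)$ is at most $(2d)^{n-1}$, and $\sum_jP_n(i,j)\le(2d)^n$. For large $\lambda$ the series therefore converges, with $\sum_n|T^{(n)}_{ij}|\le2$ and $\sum_{j\ne i}|T_{ij}|\le4d$. We may apply Eq. (5) with $\tau_0=2$ and $\eta=O(b^{-3})$. On $[0,2]$ we have $\omega\le4\tilde\omega$, where

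$$\tilde\omega(\tau)=\tau\,[\ln(b/\tau)+k],\qquad k=\tfrac12\ln(1+8/b^2)+\pi^2/8N=o(1).$$

By Jensen's inequality it is enough to bound the average of $S$ over the conditioning. For $z\ne x,y$, the probability that $z\in\Gamma$ times its conditional density is at most $1/2\lambda$, while $\rho_x=\rho_y=Y/2\lambda$. Hence

$$\langle S(x,y)\rangle\le Y\sum q^n\Big\langle\prod_{j=1}^n\tilde\omega(|T_{x_{j-1}x_j}|)\Big\rangle,\qquad q=\frac2{\lambda(1-\eta)}.\tag{14}$$

The sum now runs over sequences of distinct lattice sites. In the average, $g$ vanishes on the sequence and is independent from site to site elsewhere.

The function $\tilde\omega$ is increasing and subadditive on $[0,2]$, so the terms of Eq. (13) can be treated separately. The term $n=1$ gives $\ln b+k$ for nearest neighbours. A term with $n\ge3$ gives at most $P_nb^{1-n}(n\ln b+k)$. For $n=2$ we use $\tilde\omega(\tau)\le(2\ln b+k)\tau+1/b$, and $\tau\le1/b$ if the two steps are collinear. Only the diagonals of plaquettes retain a random term:

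$$\tilde\omega(|T_{ij}|)\le w_0(i,j)+(2\ln b+k)\,|g_z+g_{z'}|,\qquad \sum_jw_0(i,j)\le2d\,[\ln b+o(1)].\tag{15}$$

The last term of the first inequality is present only if $i,j$ are opposite corners of a plaquette, whose other corners are $z,z'$. The weight $w_0$ is deterministic and is at least $\ln b+k$ for nearest neighbours.

The interference enters through the average of $|g_z+g_{z'}|$. By symmetry take $E=\theta\lambda\ge0$, and suppose first that $\theta\le1-1/Y$. Then $\lambda\langle|g|\rangle=\ln Y+\frac12\ln(1-\theta^2)$. When the two amplitudes have opposite signs, $|g+g'|$ falls short of $|g|+|g'|$ by $2\min(|g|,|g'|)$. Therefore

$$\lambda\langle|g+g'|\rangle=2\ln Y+\ln(1-\theta^2)-\int_{1/Y}^{1-\theta}\!\int_{1/Y}^{1+\theta}\frac{dX'\,dX}{\max(X,X')}.$$

With the lower limits set to zero, the double integral equals the first term of Eq. (2). This change adds at most $2(2+\ln2Y)/Y\le\delta/2$.

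If $\theta>1-1/Y$, all off-resonant energies lie below $E$. Then $2\lambda\langle|g|\rangle\le\ln(1+2Y)\le2\ln Y-2$. In both cases, for $c(\theta)\ge c_0$,

$$\lambda\langle|g+g'|\rangle\le\bar g:=2\ln Y-c_0+\frac\delta2,\qquad\lambda\langle|g|\rangle\le\ln Y\le\frac23\,\bar g,\tag{16}$$

where the last inequality uses $\ln Y\ge4$.

The factors in Eq. (14) are not independent, because plaquettes may share corners. To deal with this we insert Eq. (15) and expand the product. A step which carries the random term will be called a jump, and $z,z'$ its middle sites. A jump is new if neither middle site is a middle site of an earlier jump, and old otherwise. For old jumps we use $|g|\le1/b$. New jumps have pairwise disjoint middle sites, so their averages factorize.

By Eq. (16), $|g_z+g_{z'}|$ may thus be replaced by $\bar g/\lambda$ for a new jump and by $2/b$ for an old one. In either case we gain a further factor $2/3$ for each middle site which lies on the sequence, since $g$ vanishes there. Call a site marked once it has been a middle site. We keep one factor $2/3$ for every step which lands on a site already marked, and discard the other such factors. The weight of each step now depends only on the preceding steps. We may also drop the condition that the sites be distinct and sum over the whole lattice.

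Suppose that the current site has $n_1$ marked neighbours. It has at most $2d^2$ diagonal jumps, of which at most $2dn_1$ are old. The total weight of the next step is therefore at most

$$q\Big\{2d\,[\ln b+o(1)]-\frac{n_1}3\ln b+(2\ln b+k)\Big[\frac{2d^2\bar g}\lambda+2rn_1\Big]\Big\}.\tag{17}$$

The coefficient of $n_1$ is negative for large $\lambda$. The cost of reusing a site is thus more than repaid by the reduced weight of landing on it. Moreover $2d\,(2\ln b+k)\le\lambda$ by Eq. (3). Since $2\ln b+\bar g=2\ln\lambda-c_0+\delta/2$, the expression (17) is at most

$$\frac{2d}\lambda\Big[2\ln\lambda-c_0+\frac\delta2+o(1)\Big]<1,$$

whatever the preceding steps were.

The series over $n$ in $w_0$ converges geometrically. The last bound therefore remains below one when each step is multiplied by $e^{\gamma|i-j|}$, with a sufficiently small $\gamma>0$ depending only on $d$, $\lambda$ and $\delta$. Summing over the number of steps gives $\langle S(x,y)\rangle\le Ce^{-\gamma|x-y|}$. This proves Eq. (1) under the condition (3).

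At the band center $c(0)=2$. By continuity an interval around $E=0$ is localized for large $W$ as soon as $W\ge8d\,[\ln(W/2e)+\delta]$.

For the whole spectrum we need the minimum of $c$. We have

$$c'(\theta)=\frac{2\theta^2}{1-\theta^2}-\ln\frac{1+\theta}{1-\theta},\qquad c''(\theta)=\frac{2(\theta^2+2\theta-1)}{(1-\theta^2)^2}.$$

The second derivative changes sign once, $c'(0)=0$, and $-0.01<c'(2/3)<0$. Hence $c$ decreases up to $\theta=2/3$, where it equals $1.7909\ldots$ Beyond that point $c''\ge5$, so $c$ can fall by at most $10^{-5}$. All energies are therefore localized for large $W$ with $W\ge8d\,[\ln(W/2)-0.895]$.

In the final step we show that this gain cannot be had without loops. Consider $E=0$ on a rooted tree of branching number $K$ and depth $n$, and assume $K\ln\lambda\le\lambda\le K(2\ln\lambda-\delta)$. Along the path from the root to a leaf $y$,

$$|G(0,y)|=\prod_{j=0}^n|t_j|^{-1},\qquad t_j=\epsilon_j-\frac1{t_{j+1}}-\beta_j,\qquad t_n=\epsilon_n .$$

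The $\beta_j$ come from the side branches. They are independent of each other and of the energies on the path. Each is a sum of $K-1$ terms, and each term exceeds $z$ in modulus with probability at most $1/\lambda z$.

Fix $0<\sigma<1/4$ with $2\ln(1-2\sigma)\ge-\delta/2$, and put $\lambda'=(1-2\sigma)\lambda$. By a union bound, $|\beta_j|\le\sigma\lambda$ with probability at least $1-K^2/\sigma\lambda^2=1-O(\ln^{-2}\lambda)$. We keep only this case and change variables from $\epsilon_j$ to $t_j$, with unit Jacobian. We restrict to $1/\lambda'\le|t_j|\le\lambda'$ and to the event $\mathcal C$ that for no $j$ both $|t_j|$ and $1/|t_{j+1}|$ exceed $\sigma\lambda$. These restrictions guarantee $|\epsilon_j|\le\lambda$, so that

$$\langle|G(0,y)|^s\rangle\ge[1-O(\ln^{-2}\lambda)]^n\Big(\frac{2\ln\lambda'}\lambda\Big)^{n+1}\Big\langle\mathbf 1_{\mathcal C}\prod_j|t_j|^{1-s}\Big\rangle_0 .\tag{18}$$

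In the last average the $\ln|t_j|$ are independent and uniform in $[-\ln\lambda',\ln\lambda']$.

The map $t_j\to1/t_{n-j}$ preserves this distribution and $\mathcal C$, and it inverts the product. The average is therefore at least the probability of $\mathcal C$. Each of the $n$ forbidden events has probability $p=O(\ln^{-2}\lambda)$ and depends on at most two others. The Lovász local lemma [16] then bounds the probability of $\mathcal C$ from below by $(1-2p)^n$.

Summed over the $K^n$ leaves, Eq. (18) grows at each step by a factor at least $(K/\lambda)[2\ln\lambda-\delta/2-o(1)]>1$. On the tree the summed moments thus grow exponentially for every $s<1$. Take $K=2d-1$ and compare with Eq. (3). There is a range of $W$, of width $(8-o(1))d$, in which the band center of the hypercubic lattice is localized while the same criterion fails on the tree with equal coordination number.

In conclusion, the inequality (5) lowers the rigorous bound on the onset of Poisson statistics in 3D from $100.6$ to $69$. In large dimension it gives a bound which lies below the Bethe-lattice value by an explicit interference term. At the band center this term replaces the largest site energy $W/2$ in the logarithm by the typical one, $W/2e$.

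The limits of these results should be kept in mind. They do not sharpen the numerical values of $W_c$ and $\nu$ [1,2], and the 3D bound is still about four times the numerical one. The interference term is established only for large $d$. We have no matching lower bound, although we expect Eq. (2) to be the exact correction at this order. Finally, Eq. (5) holds for arbitrary hopping and does not require $Y$ to be large. It would be interesting to evaluate Eq. (14) on a computer in 3D, keeping longer interfering paths, and to see how closely the level-statistics value $16.5$ can be approached with full rigor.

---

[1] E. Hofstetter and M. Schreiber, Phys. Rev. B **49**, 14726 (1994).

[2] K. Slevin and T. Ohtsuki, New J. Phys. **16**, 015012 (2014).

[3] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026). For GOE statistics at disorder vanishing with the size, see F. Yang and J. Yin, arXiv:2612.36895.

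[4] J. Schenker, Lett. Math. Phys. **105**, 1 (2015); arXiv:1305.6987.

[5] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[6] R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[7] V. Bapst, arXiv:1303.4908; A. Aggarwal and P. Lopatto, arXiv:2503.08949.

[8] E. Tarquini, G. Biroli and M. Tarzia, Phys. Rev. B **95**, 094204 (2017).

[9] F. Pietracaprina, V. Ros and A. Scardicchio, Phys. Rev. B **93**, 054201 (2016).

[10] M. Baroni, G. Garcia Lorenzana, T. Rizzo and M. Tarzia, arXiv:2304.10365.

[11] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[12] M. Aizenman and S. Warzel, *Random Operators* (AMS, Providence, 2015), Chap. 7.

[13] F. Klopp, arXiv:1012.0831, Theorem 1.1; N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[14] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[15] A. Pönitz and P. Tittmann, Electron. J. Combin. **7**, R21 (2000).

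[16] N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley), Lemma 5.1.1.
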